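# The Weihrauch degrees of translations between function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Steinberg showed that turning a continuous function that happens to be analytic on the unit disc into an analytic function is Weihrauch equivalent to closed choice $\mathsf C_{\mathbb N}$. We study this translation problem for all admissibly represented countable unions of separable Fréchet spaces. Under continuous Weihrauch reducibility, every translation of finite Baire class lies in the chain
$$\mathrm{id}<\mathsf C_{\mathbb N}<\lim<\mathsf C_{\mathbb N}\star\lim<\lim\star\lim<\cdots .$$
We determine its position, extend the classification to transfinite ranks, and show that every position occurs. At the level of $\mathsf C_{\mathbb N}$ we also prove an oracle-free theorem. It extends the result of Pauly and Steinberg from the disc to every infinite computable compact subset of $\mathbb C^d$.

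## 1. Introduction

### 1.1 Previous results

Let a function space $X$ be contained in a larger space $Y$. The *translation problem* $\mathrm{Tr}$ asks for an $X$-name of a point of $X$, given a $Y$-name.

The main theorem of Pauly and Steinberg [10] concerns analytic functions on the closed unit disc, given as continuous functions or by their Taylor coefficients. Translation, summation of power series and $f\mapsto f'(1)$ are all Weihrauch equivalent to $\mathsf C_{\mathbb N}$. They also find $\mathsf C_{\mathbb N}$ for polynomials and bump functions, and $\lim$ for Schwartz functions. The strongest related general results known to me are the following.

- Brattka's uniform version of the Pour-El–Richards theorem gives the lower bound $\lim$ for closed unbounded operators between Banach spaces, under an effectivity hypothesis ([1]; [3, Theorem 6.21]).
- For Fréchet $X$, Saint Raymond [11] described the Baire class of $\mathrm{Tr}$ by a transfinite rank, which gives an upper bound. Solecki [12], Farah and Solecki [4] and Lupini [7] developed this rank for Polish groups and classified the Borel complexity of the set $X$.
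- Solecki's dichotomy and its higher versions (see Lutz [8]) give an iterated jump as a lower bound for Borel maps on Baire space that are not countable unions of simpler maps. These dichotomies do not detect the cost of discrete advice, which is what $\mathsf C_{\mathbb N}$ measures.

### 1.2 Setting

Scalars are real or complex. Let $X_0\subseteq X_1\subseteq\cdots\subseteq Y$ be separable Fréchet spaces with continuous inclusions and Cauchy representations. Give $X=\bigcup_nX_n$ the locally convex inductive limit topology. An $X$-name of $x$ is a number $n$ with $x\in X_n$, followed by an $X_n$-name of $x$.

We assume that $X$ is *sequentially retractive*: every null sequence in $X$ is a null sequence in some $X_n$. This is necessary for the representation to be admissible, since admissible representations lift convergent sequences. It holds for Fréchet spaces, strict inductive limits and Silva spaces. It implies that $X$ is complete [13, 6.4 and 6.5].

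For a separable Fréchet space $F$ continuously included in $Y$, define group topologies $\tau_\alpha$ on $Y$, for $\alpha<\omega_1$:

- $\tau_0$ is the topology of $Y$.
- A base at zero for $\tau_{\alpha+1}$ consists of the $\tau_\alpha$-closures $\overline V^{\alpha}$ of the zero neighbourhoods $V$ of $F$.
- At a limit, take the join of the earlier topologies.

Write $\tau^n_\alpha$ when $F=X_n$. Let $\rho_n$ be the least $\alpha$ such that, in some zero neighbourhood of $X_n$, every $\tau^n_\alpha$-null sequence is null in $X$. We show below that these ordinals are countable and nondecreasing.

Borel classes are boldface and refer to the topology of $Y$. Let $\mathrm{Sep}(n,\rho)$ be the statement
$$X_n\subseteq E\cap X\subseteq X_m\quad\text{for some }m\ge n\text{ and some }E\in\Sigma^0_{1+\rho}.$$

We write $\le_W$ for Weihrauch reducibility, and $\le$ for its continuous version, that is, reducibility relative to some oracle. Let $L_\rho$ be the problem complete for $\Sigma^0_{1+\rho}$-measurable maps. Thus $L_0=\mathrm{id}$, and $L_k$ is the $k$-fold iterate of $\lim$ [2]. Let $L_\rho^+=\mathsf C_{\mathbb N}\star L_\rho$, meaning one call to $L_\rho$ followed by one call to $\mathsf C_{\mathbb N}$. These problems form the standard strictly increasing chain
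$$L_0<L_0^+<L_1<L_1^+<\cdots<L_\omega<L_\omega^+<\cdots .$$

### 1.3 New results

**Theorem A.** Let $\rho=\sup_n\rho_n$.

1. $L_{\rho_n}\le\mathrm{Tr}\le L_\rho^+$ for every $n$.
2. Suppose that the supremum is attained. If $\mathrm{Sep}(n,\rho)$ holds for all $n$, then $\mathrm{Tr}\equiv L_\rho$. Otherwise $\mathrm{Tr}\equiv L_\rho^+$.
3. For every countable ordinal $\rho$, both $L_\rho$ and $L_\rho^+$ occur as degrees of translations.

**Corollary B.**

1. Every translation is continuous, equivalent to $\mathsf C_{\mathbb N}$, or at least as hard as $\lim$. It is equivalent to $\mathsf C_{\mathbb N}$ exactly when $\rho=0$ and $X\ne X_m$ for all $m$.
2. If $\mathrm{Tr}\le L_k$ for a finite $k$, then $\mathrm{Tr}$ is equivalent to one of $L_0,L_0^+,L_1,\dots,L_k$.
3. Every closed linear operator between separable Fréchet spaces is equivalent to some $L_\rho$.

When $\rho$ is an unattained limit, I obtain only the bounds in Theorem A(1). The oracle in Theorem A cannot be removed in general (see Section 5). The next two results need no oracle.

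**Theorem C.** Let $Y$ be a computable Fréchet space and $Z$ a computable Banach space.

1. Let $K_0\subseteq K_1\subseteq\cdots\subseteq Y$ be uniformly computably compact. Suppose their union is a linear space containing a computable sequence with infinite-dimensional span. Then finding $n$ with $y\in K_n$, given $y$ in the union, is $\equiv_W\mathsf C_{\mathbb N}$.
2. Let $T:\subseteq Y\to Z$ be linear, not necessarily closed, with a computable dense sequence in its graph. If $T$ is continuous, it is computable. Otherwise $\mathsf C_{\mathbb N}\le_WT$. If the graph is the union of a uniformly computably compact sequence, then $T\le_W\mathsf C_{\mathbb N}$.

**Corollary D.** Let $K\subseteq\mathbb C^d$ be an infinite compact set with computable distance function. Consider inputs $f\in C(K)$ that extend holomorphically to a neighbourhood of $K$.

1. Finding $n$ such that $f$ has a holomorphic extension bounded by $n$ on $\{z:\operatorname{dist}(z,K)<2^{-n}\}$ is $\equiv_W\mathsf C_{\mathbb N}$.
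2. Let $d=1$, let $t\ge1$, and let $a$ be a computable non-isolated point of $K$. Then $f\mapsto f^{(t)}(a)$ is computable if
$$\sum_j2^{(t+1)j}\,\gamma\big(\{2^{-j-1}<|z-a|<2^{-j}\}\setminus K\big)<\infty,$$
where $\gamma$ is analytic capacity. Otherwise it is $\equiv_W\mathsf C_{\mathbb N}$.

The main work is the lower bound in Theorem A, proved in Section 4.

### 1.4 Conventions

For $\rho\ge1$, fix ordinals $\alpha_0\le\alpha_1\le\cdots<\rho$ with $\sup_j(\alpha_j+1)=\rho$. We realize $L_\rho$ as the map $\mathbb N^{\mathbb N}\to2^{\mathbb N}$ whose $j$-th bit says whether the $j$-th column of the input lies in a fixed $\Sigma^0_{1+\alpha_j}$-complete set.

Every $\Sigma^0_{1+\rho}$ set is a countable union of sets in the classes $\Pi^0_{1+\alpha_j}$. This gives the following fact, which is also clear for $\rho=0$.

**(E)** For a fixed countable family of $\Sigma^0_{1+\rho}$ subsets of $Y$, one call to $L_\rho$ lets us enumerate the members containing a given point.

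By [10, §1], $\mathsf C_{\mathbb N}$ is Weihrauch equivalent to bounding an enumerated finite set. It is also equivalent to bounding the support of a finitely supported $b\in2^{\mathbb N}$.

From [6] we use the Lusin–Souslin theorem, Borel determinacy, and the following case of Montgomery's theorem [6, 22.22]. If $A\in\Sigma^0_\xi$ and $V\subseteq F$ is open, then $\{y:A\text{ is nonmeagre in }y+V\}$ is $\Sigma^0_\xi$. Here and below, category is measured in the cosets of $F$, each carrying the topology of $F$.

## 2. Iterated closures

Lemmas 1 and 2 are essentially known [4, 11, 12]. We prove them in the form we need.

Fix $F\subseteq Y$. The letter $V$ denotes an open absolutely convex zero neighbourhood of $F$. Let $\tau_\infty$ be the topology on $Y$ in which every coset of $F$ is an open copy of $F$.

By induction, each $\tau_\alpha$ is a Hausdorff group topology with a countable base of absolutely convex zero neighbourhoods, and multiplication by any fixed scalar is continuous. It need not be a vector space topology. We have $\tau_\alpha\subseteq\tau_{\alpha+1}\subseteq\tau_\infty$, because a $\tau_\alpha$-closed zero neighbourhood contains some $V$, and hence contains $\overline V^\alpha$.

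Each $\tau_\alpha$ is complete. Indeed, a $\tau_{\alpha+1}$-Cauchy sequence converges in $\tau_\alpha$ by induction. It then converges in $\tau_{\alpha+1}$, because the basic neighbourhoods are $\tau_\alpha$-closed. The limit step is immediate.

Let $G_\alpha$ be the $\tau_\alpha$-closure of $F$. Zero neighbourhoods absorb the points of $F$, and hence those of $G_\alpha$. So $(G_\alpha,\tau_\alpha)$ is a separable Fréchet space.

**Lemma 1.** $G_\alpha\in\Pi^0_{1+\alpha+1}$, and every relatively $\tau_\alpha$-open subset of $G_\alpha$ is relatively $\Sigma^0_{1+\alpha}$.

*Proof.* The case $\alpha=0$ is clear. Let $Q$ be countable and dense in $F$, and let $V$ range over a countable base. By induction, the sets $a+\overline V^\alpha$ with $a\in Q$ are relatively $\Pi^0_{1+\alpha}$ in $G_\alpha$. Now
$$G_{\alpha+1}=\bigcap_V\big(Q+\overline V^\alpha\big),$$
and each relatively open subset of $G_{\alpha+1}$ is a union of traces of such sets. This proves the successor step.

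At a limit $\lambda$ we have $G_\lambda=\bigcap_{\beta<\lambda}G_\beta$. By separability, each relatively open set is a countable union of traces of $\tau_\beta$-open sets with $\beta<\lambda$. ∎

**Lemma 2.** Let $A\in\Sigma^0_{1+\alpha}$.

1. There are a $\tau_\alpha$-open set $O$ and countably many $\tau_\alpha$-open, $\tau_\infty$-dense sets on whose intersection $A$ and $O$ agree. In particular, $A\triangle O$ is meagre in every coset.
2. If $A\supseteq F$, then $A+F$ contains a $\tau_\alpha$-neighbourhood of zero, and hence contains $G_\alpha$.

*Proof.* (1) For $\alpha=0$ take $O=A$. Otherwise write $A=\bigcup_k(Y\setminus A_k)$ with $A_k\in\Sigma^0_{1+\beta_k}$ and $\beta_k<\alpha$. Obtain $O_k$ for $A_k$ by induction, and let $I_k$ be the $\tau_\infty$-interior of $Y\setminus O_k$.

If $y+V$ misses $O_k$, so does $y+\overline V^{\beta_k}$. Hence $I_k$ is also the $\tau_{\beta_k+1}$-interior of $Y\setminus O_k$. Take $O=\bigcup_kI_k$, and add the sets $O_k\cup I_k$ to the dense sets obtained by induction.

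(2) The set $O$ contains some $f\in F$. For $y\in O-f$, the coset $y+F$ meets $O$, and therefore meets $A$. ∎

We can now check that $\rho_n$ is countable. By Lusin–Souslin, the members $W$ of a countable base of closed zero neighbourhoods of $F$ all lie in one class $\Sigma^0_{1+\alpha}$. If $O$ corresponds to $W$ in Lemma 2, then $\emptyset\ne O\cap F\subseteq W$. So $W-W$ is a relative $\tau_\alpha$-neighbourhood of zero, and $\tau_\alpha=\tau_\infty$ on $F$.

Also, $\tau^{n+1}_\alpha\subseteq\tau^n_\alpha$ by induction on $\alpha$. Therefore $\rho_n\le\rho_{n+1}$.

Call a $\tau_\alpha$-open set *$\alpha$-tame* if it agrees, up to a meagre set in every coset, with a set $H\cap A$, where
$$H=H+F\in\Pi^0_{1+\alpha},\qquad A\in\Sigma^0_{1+\alpha}.$$
Tameness is preserved by translations, by finite intersections, and by increasing $\alpha$. All the open sets in Lemma 2(1) are $\alpha$-tame.

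**Lemma 3.** The topology $\tau_\alpha$ has a base of $\alpha$-tame $\Sigma^0_{1+\alpha+1}$ sets. If $\Omega$ is $\alpha$-tame, then $\{y:(y+V)\cap\Omega=\emptyset\}$ is $\Sigma^0_{1+\alpha+1}$.

*Proof.* The first assertion is clear for $\alpha=0$ and passes to limits. For $\alpha=\beta+1$, use translates of the sets $\bigcup_{k\ge2}(1-\frac1k)\overline V^\beta$. These sets are $\tau_\alpha$-open by convexity. By Lemma 1 they have the form $H\cap A$ with $H=G_\beta$.

For the second assertion, the $\tau_\infty$-open set $(y+V)\cap\Omega$ is empty exactly when it is meagre. This happens exactly when $y\notin H$ or $A$ is meagre in $y+V$. Apply Montgomery's theorem. ∎

## 3. Upper bounds

The next lemma is a standard consequence of retractivity; compare [13, Chapter 6].

**Lemma 4.** For each $n$ there are an absolutely convex zero neighbourhood $U$ of $X_n$ and $m\ge n$ such that every $X$-null sequence in $U$ is null in $X_m$.

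*Proof.* Let $(U_j)_{j\ge n}$ be a decreasing base of such neighbourhoods. If the lemma fails, each $U_j$ contains an $X$-null sequence that is not null in $X_j$. Merge these into one sequence. It is null in $X$, because every zero neighbourhood of $X$ contains almost all $U_j$. It is null in no $X_j$, contradicting retractivity. ∎

**Proposition 5.** Suppose $\rho_k\le\rho$ for all $k$. Then $\mathrm{Tr}\le L_\rho^+$. If $\mathrm{Sep}(n,\rho)$ holds for all $n$, then $\mathrm{Tr}\le L_\rho$.

*Proof.* Choose continuous seminorms $p_k$ on $X_k$ such that $\tau^k_\rho$-null sequences in $\{p_k\le1\}$ are null in $X$.

*First assertion.* Fix $n$, take $U$ and $m$ from Lemma 4, and let $k\ge m$. Suppose $(u_i)$ is a $\tau_\rho^k$-null sequence in $U$. The sequence
$$v_i=u_i/\max(1,p_k(u_i))$$
is $\tau^k_\rho$-null and lies in $U\cap\{p_k\le1\}$. It is therefore null in $X$, and so in $X_m$. Thus $p_k(v_i)\to0$, which forces $v_i=u_i$ eventually. Hence $(u_i)$ is null in $X_m$.

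Let $P_n$ be the closure of $U$ in $X_m$. By approximation, the same conclusion holds for sequences in $P_n$. Since $\frac12(P_n-P_n)\subseteq P_n$, the topologies of $X_m$ and $\tau^k_\rho$ have the same convergent sequences and the same Cauchy sequences in $P_n$. In particular, $P_n$ is $\tau_\rho^k$-complete, and hence $\tau^k_\rho$-closed.

By Lemma 1, $P_n=E_k\cap X_k$ for some $E_k\in\Pi^0_{1+\rho}$. So
$$P_n=X\cap\bigcap_{k\ge m}E_k$$
is relatively $\Pi^0_{1+\rho}$ in $X$. Again by Lemma 1, the balls of $X_m$ have relatively $\Sigma^0_{1+\rho}$ traces on each multiple $jP_n$, $j\ge1$.

The sets $jP_n$ cover $X$. Given $y\in X$, use (E) to enumerate the pairs $(j,n)$ with $y\notin jP_n$, together with the information about all these balls. One call to $\mathsf C_{\mathbb N}$ finds a pair with $y\in jP_n$. The balls listed for this pair give a name of $y$.

*Second assertion.* Fix $n$, and let $E$ and $m=m(n)$ witness $\mathrm{Sep}(n,\rho)$. Let $G$ be the Fréchet space $G_\rho$ for $F=X_n$. By Lemma 2(2), $G\cap X\subseteq X_m$. Thus $G\cap X_k=G\cap X_m$ for all $k\ge m$. By the open mapping theorem, the Fréchet topologies of these intersections coincide.

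We claim that every $\tau^n_\rho$-null sequence $(u_i)$ in $X_n$ is null in $X_m$. Otherwise, pass to a subsequence and rescale by bounded factors so that $p(u_i)=1$ for a continuous seminorm $p\ge p_m$ on $X_m$. The sequence is $\tau_\rho^m$-null, so it is null in $X$, and hence in some $X_k$ with $k\ge m$. It is also null in $G$. It is therefore null in $X_m$, a contradiction.

By Lemma 1, the balls of $X_{m(n)}$ have relatively $\Sigma^0_{1+\rho}$ traces on $X_n$. Apply (E) to these sets and to the separating sets, for all $n$. Given $y$, wait until it is seen to lie in the $n$-th separating set for some $n$. Then $y\in X_{m(n)}$, and we obtain a name of $y$ in $X_{m(m(n))}$. ∎

## 4. Lower bounds

In this section fix $n$ and an ordinal $\rho$ with $1\le\rho\le\rho_n$. Put $F=X_n$.

**Lemma 6.** For $\alpha<\rho$ and every $V$, there are a continuous seminorm $q$ on $X$ and a $\tau_\alpha$-null sequence $u_0=0,u_1,u_2,\dots$ in $V$ with $q(u_k-u_l)\ge8$ for $k\ne l$.

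*Proof.* Since $\alpha<\rho_n$, some $\tau_\alpha$-null sequence in $V$ is not null in $X$. It is not precompact in $X$. Otherwise its closure, together with $0$, would be compact by completeness, and the topologies of $X$ and $Y$ would agree there.

So some subsequence is uniformly separated by a continuous seminorm. Delete at most one term, adjoin $0$, and rescale the seminorm. ∎

**Lemma 7.** Suppose $\mathrm{Sep}(n,\rho)$ fails. Let $E\in\Sigma^0_{1+\rho}$ contain a zero neighbourhood of $F$. For every $m\ge n$ and every continuous seminorm $q$ on $X$, there is $e\in E\cap(X\setminus X_m)$ with $q(e)<1$.

*Proof.* By Baire category, some $\Pi^0_{1+\alpha}$ set $E'\subseteq E$ with $\alpha<\rho$ is comeagre in a set $v+2V\subseteq F$ on which $q<\frac12$. By Montgomery's theorem,
$$R=\{y:E'\text{ is comeagre in }y+v+V\}$$
is $\Pi^0_{1+\alpha}$. It contains $V$. The same two properties hold for $R'=\bigcap_{k\ge1}kR$.

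The set $\bigcup_{j\ge1}jR'$ is $\Sigma^0_{1+\rho}$ and contains $F$. Since $\mathrm{Sep}(n,\rho)$ fails, $R'$ contains some $y\in X\setminus X_m$. Choose $k$ with $q(y/k)<\frac12$. Since $y/k\in R$, we can take $e\in E'\cap(y/k+v+V)$. ∎

**Proposition 8.**

(a) $L_\rho\le\mathrm{Tr}$.

(b) If $\mathrm{Sep}(n,\rho)$ fails, then $L_\rho^+\le\mathrm{Tr}$.

As in Wadge's lemma and in [8], the reduction comes from a determined game. The construction that defeats the opponent is modelled on Friedberg's jump inversion.

*Proof.* For (b), replace $\mathsf C_{\mathbb N}$ by the problem of bounding an enumerated finite set. The output of $L_\rho$ can be made to include the original input. Hence there is a monotone $h:2^{<\mathbb N}\to\mathbb N$, with $h\ge n$, such that it suffices to solve this problem:

> Given $z$ with $M(z):=\sup_jh(L_\rho(z){\restriction}j)<\infty$, find $L_\rho(z)$ and a number at least $M(z)$.

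For (a), let $h$ be constantly $n$.

**Step 1: a continuous decoder.** Using Lemma 6, choose recursively a base $(V_i)$ of zero neighbourhoods of $F$, continuous seminorms $q_0\le q_1\le\cdots$ on $X$, and vectors $u_{i,k}\in\frac14V_i$ such that:

- $u_{i,0}=0$, and $u_{i,k}\to0$ in $\tau_{\alpha_i}$ as $k\to\infty$;
- $q_i(u_{i,k}-u_{i,l})\ge8$ for $k\ne l$;
- $V_{i+1}\subseteq\frac18V_i$, and $q_i\le1$ on $V_{i+1}$.

Let $(a_k)_{k\ge1}$ be dense in $X$, with every term repeated infinitely often.

To decode $x\in X$, start with $r_0=0$. At step $i$, look for the necessarily unique $k_i$ with
$$q_i(x-r_i-u_{i,k_i})<4.\tag{1}$$
If $k_i=0$, put $r_{i+1}=r_i$. Otherwise put $r_{i+1}=a_{k_i}+u_{i,k_i}$. Thus each nonzero codeword also tells the decoder where to look for the next one.

If every step succeeds, define $\mathrm{Dec}(x)\in2^{\mathbb N}$ by
$$\mathrm{Dec}(x)(j)=1\iff k_{2j+1}\ne0.$$
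This is a continuous map on a $G_\delta$ subset of $X$.

**Step 2: the game.** Players I and II alternately play natural numbers, producing $z$ and $p$ respectively. Player II wins if $M(z)=\infty$, or if $p$ is a $Y$-name of a point $x\in X$ such that

- $\mathrm{Dec}(x)=L_\rho(z)$, and
- in case (b), $x\notin X_{M(z)}$.

By Lusin–Souslin, the spaces $X_m$ and the open subsets of $X$ are Borel in $Y$. So the game is Borel, and hence determined.

A winning strategy for II gives the required reduction. It maps $z$ continuously to a $Y$-name of $x$. Any $X$-name of $x$ yields $\mathrm{Dec}(x)$ continuously, and in case (b) its first entry exceeds $M(z)$.

It remains to defeat an arbitrary strategy for I. Such a strategy defines a continuous map $z=\sigma(p)$.

**Step 3: requirements.** Let $d$ be the invariant metric and $(y_j)$ the dense sequence that represent $Y$. Choose continuous seminorms $s_i$ on $Y$ with $\{s_i<1\}\subseteq\{d(\cdot,0)<2^{-i}\}$. Choose $f\in F$ and a continuous linear functional $\ell$ on $Y$ with $\ell(f)=1$. Put
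$$g_{ij}(y)=s_i(y-y_j)+|\ell(y-y_j)|^2.$$

Each $g_{ij}$ is strictly convex on every real line in direction $f$. So the open sets $\{g_{ij}\ne1\}$ are $\tau_\infty$-dense. On their intersection $Y_0$, the formula
$$\nu(y)(i)=\min\{j:g_{ij}(y)<1\}$$
continuously selects a name of $y$.

The set $\{y\in Y_0:L_\rho(\sigma\nu(y))(j)=1\}$ is relatively $\Sigma^0_{1+\alpha_j}$. Apply Lemma 2 for each $j$. List all the resulting dense sets, and those defining $Y_0$, at sufficiently large even indices, padding with $Y$. We obtain $\alpha_i$-tame sets $O_i$ such that each $O_{2j}$ is $\tau_\infty$-dense, and every $y\in\bigcap_jO_{2j}$ lies in $Y_0$ and satisfies
$$L_\rho(\sigma\nu(y))(j)=1\iff y\in O_{2j+1}\qquad\text{for all }j.\tag{2}$$

**Step 4: construction.** We construct $x_i,r_i\in X$ and $\alpha_i$-tame sets $\Omega_i\ni x_i$, starting from $x_0=r_0=0$ and $\Omega_0=Y$. Each stage is declared positive or negative. We set $b(j)=1$ if stage $2j+1$ is positive, and $b(j)=0$ otherwise. We maintain
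$$q_i(x_i-r_i)\le1,\tag{3}$$
$$(x_i+V_i)\cap\Omega_l\cap O_l=\emptyset\quad\text{for every negative stage }l<i.\tag{4}$$

Stage $i$ has three parts.

*(i) Raise the index if necessary.* We choose $e_i\in X$ with $q_i(e_i)<2^{-i-1}$ such that $x'=x_i+e_i$ satisfies
$$x'\in\Omega_i,\qquad (x'+\tfrac12V_i)\cap\Omega_l\cap O_l=\emptyset\quad\text{for every negative }l<i.\tag{5}$$

Suppose we are in case (b), $i=2j$, and $x_i\in X_{h(b\restriction j)}$. By Lemma 3 and (4), the set of $e$ for which $x_i+e$ satisfies (5) contains a $\Sigma^0_{1+\rho}$ set that contains a zero neighbourhood of $F$. By Lemma 7 we can take $e_i\notin X_{h(b\restriction j)}$.

In all other situations take $e_i=0$.

*(ii) Enter $O_i$ if possible.* If $(x'+V_{i+1})\cap\Omega_i\cap O_i=\emptyset$, the stage is negative. By density, $i$ is then odd, so $x'=x_i$. Put $v_i=0$, $k_i=0$, $x_{i+1}=x_i$ and $r_{i+1}=r_i$.

Otherwise the stage is positive. Choose $v_i\in V_{i+1}$ with $x'+v_i\in\Omega_i\cap O_i$. Infinitely many $k$ satisfy $q_{i+2}(x'+v_i-a_k)\le1$. Since $\Omega_i\cap O_i$ is $\tau_{\alpha_i}$-open, one such $k=k_i\ge1$ also satisfies
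$$x_{i+1}:=x'+v_i+u_{i,k_i}\in\Omega_i\cap O_i.$$
Put $r_{i+1}=a_{k_i}+u_{i,k_i}$.

*(iii) Shrink.* Let $d_l$ be a complete invariant metric for $\tau_{\alpha_l}$. Choose an $\alpha_{i+1}$-tame set $\Omega_{i+1}\ni x_{i+1}$ of $d_l$-diameter at most $2^{-i}$ for all $l\le i$. Require its $\tau_{\alpha_i}$-closure to lie in $\Omega_i$, and also in $O_i$ if the stage is positive.

We check the invariants. A positive stage gives $q_{i+2}(x_{i+1}-r_{i+1})\le1$, and every negative stage directly follows a positive one. This preserves (3). For earlier negative stages, (4) follows from (5) and
$$x_{i+1}+V_{i+1}\subseteq x'+\tfrac18V_i+\tfrac14V_i+\tfrac18V_i=x'+\tfrac12V_i.$$
For a new negative stage, (4) holds by definition.

**Step 5: verification.** By (iii), the sequence $(x_i)$ converges in every $\tau_{\alpha_l}$ to a single point $x\in\bigcap_i\Omega_i$. If stage $l$ is positive, then $x\in O_l$. If it is negative, all later $x_i$ avoid the $\tau_{\alpha_l}$-open set $\Omega_l\cap O_l$, and so $x\notin O_l$.

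All even stages are positive. Thus (2) gives $b=L_\rho(z)$, where $z=\sigma\nu(x)$. Let II play $\nu(x)$. If $M(z)=\infty$, II wins.

Suppose $M=M(z)<\infty$. In case (b), take $j$ with $h(b{\restriction}j)=M$. After stage $2j$ the current point lies outside $X_M$. The moves in (ii) lie in $F\subseteq X_M$. So the point stays outside $X_M$, and all later $e_i$ vanish.

In both cases, therefore, only finitely many $e_i$ are nonzero. The series $\sum_i(v_i+u_{i,k_i})$ converges in $F$, since its $i$-th term lies in $\frac38V_i$. Hence $x\in X$, and in case (b) we have $x\notin X_M$.

Finally,
$$x-r_i-u_{i,k_i}=(x_i-r_i)+\sum_{l\ge i}e_l+v_i+\sum_{l>i}(v_l+u_{l,k_l}).$$
The four terms have $q_i$-values at most $1$, $1$, $1$ and $\frac38\cdot\frac87$. So (1) holds. By induction, the decoder finds exactly the $k_i$ and $r_i$ of the construction. Thus $\mathrm{Dec}(x)=b=L_\rho(z)$, and II wins. ∎

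## 5. The classification

### Proof of Theorem A(1) and A(2)

Part (1) follows from Propositions 5 and 8(a), since $L_0\le\mathrm{Tr}$ is trivial. If $\rho$ is attained and $\mathrm{Sep}(n,\rho)$ always holds, the same results give $\mathrm{Tr}\equiv L_\rho$.

Suppose $\rho$ is attained and $\mathrm{Sep}(n,\rho)$ fails. It then fails for all larger $n$, so we may assume $\rho_n=\rho$. For $\rho\ge1$, apply Proposition 8(b).

For $\rho=0$, the failure implies $X\ne X_m$ for every $m$. Choose $e_j\in X$ with $d(e_j,0)\le2^{-j}$ such that $\min\{m:e_j\in X_m\}$ is strictly increasing in $j$. A finitely supported $b\in2^{\mathbb N}$ continuously yields a $Y$-name of $\sum_jb(j)e_j$. The first entry of any $X$-name of this point bounds the support of $b$. So $\mathsf C_{\mathbb N}\le\mathrm{Tr}$. ∎

### Proof of Corollary B

For (1), note that an open set containing zero is absorbing. Hence $\mathrm{Sep}(n,0)$ holds exactly when $X=X_m$ for some $m$. If $\rho>0$, Theorem A(1) gives $\lim\le\mathrm{Tr}$.

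For (2), Theorem A(1) gives $\rho_n\le k$ for all $n$, so the supremum is attained.

For (3), let every $X_n$ be the domain of the operator, with the graph topology. The operator is equivalent to $\mathrm{Tr}$, and $\mathrm{Sep}$ holds with $E=Y$. ∎

### Proof of Theorem A(3)

For $\rho=0$, use $X=Y$, and the polynomials in $C[0,1]$ filtered by degree. Now let $\rho\ge1$.

When all steps equal one Fréchet space $F$, call $\rho_0$ the *rank* of $F$. Rescaling sequences shows that it is the least $\alpha$ with $\tau_\alpha=\tau_\infty$ on $F$. By completeness and the open mapping theorem, it is also the least $\alpha$ with $G_\alpha=F$. This is the Solecki rank of $F$.

Every countable ordinal is the Solecki rank of some Fréchet subspace of a separable Fréchet space ([11]; [7, §1.2 and Theorem 1.3]). Take $F_*\subseteq Y_*$ of rank $\rho$. This realizes $L_\rho$.

To realize $L_\rho^+$ we use the following claim.

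**Claim.** If $F$ has rank at most $\rho$ and $e\in Y\setminus F$, then $F'=F\oplus\operatorname{span}\{e\}$ has rank at most $\rho$.

*Proof.* We first observe:

$(*)$ If $f_i\in F$, $t_i\to t$, and $(f_i+t_ie)$ is $\tau_\alpha$-Cauchy, then $t_ie\to te$ in $\tau_\alpha$.

Indeed, let $N$ be an absolutely convex $\tau_\alpha$-neighbourhood of zero. Its span contains $F$. If the span contains $e$, then $(t_i-t)e\in N$ eventually. If not, the Cauchy condition makes $t_i$ eventually constant.

Put $I_\varepsilon=\{te:|t|\le\varepsilon\}$, and let $\tau'_\alpha$ be the topologies associated with $F'$. We show by induction that every set $N+I_\varepsilon$ is a $\tau'_\alpha$-neighbourhood of zero. Only the successor step needs proof. By the induction hypothesis and $(*)$, the $\tau'_\alpha$-closure of $V+I_\varepsilon$ lies in
$$\bigcap_N(V+I_{2\varepsilon}+N)\subseteq\overline V^\alpha+I_{2\varepsilon},$$
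as required.

A $\tau'_\rho$-null sequence in $F'$ therefore has the form $f_i+t_ie+s_ie$, where $s_i\to0$ and $(f_i+t_ie)$ is $\tau_\rho$-null. Since $e\notin F=G_\rho$, we have $t_i\to0$. By $(*)$, the sequence $(f_i)$ is $\tau_\rho$-null, and hence null in $F$. This proves the claim. ∎

Let $F=F_*^{\mathbb N}\subseteq Y=Y_*^{\mathbb N}$. By induction, $G_\alpha(F)=G_\alpha(F_*)^{\mathbb N}$ with the product topology. The successor step uses the fact that the $\tau_\alpha$-closure of $V^k\times F_*^{\mathbb N}$ is $(\overline V^\alpha)^k\times G_\alpha(F_*)^{\mathbb N}$. So $F$ has rank $\rho$.

Let $e_j$ be supported in coordinate $j$, with value in $G_{\alpha_j}(F_*)\setminus F_*$. The formula for closures shows that $e_j\to0$ in $\tau_\rho$. These vectors are linearly independent modulo $F$. Put
$$X_n=F\oplus\operatorname{span}\{e_j:j<n\}.$$

This is a strict inductive limit, and the claim gives $\rho_n=\rho$ for all $n$. By Lemma 2(2), every $\Sigma^0_{1+\rho}$ set containing $F$ meets $e_j+F$ for all large $j$. Thus $\mathrm{Sep}(0,\rho)$ fails, and $\mathrm{Tr}\equiv L_\rho^+$. ∎

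### Examples

**The known degrees.** In a Silva space, the unit ball of each step is relatively compact in the next, so $\rho=0$. Every infinite-dimensional Silva space therefore has degree $\mathsf C_{\mathbb N}$ in every ambient space $Y$. This includes the analytic functions of [10]. Bump functions in $C^\infty(\mathbb R)$ also have $\rho=0$. The Schwartz space is a Fréchet subspace of rank $1$.

**A new degree.** Let $Y=L^1_{\mathrm{loc}}(\mathbb R)$ and
$$X_n=\{f\in C(\mathbb R):f(j)=0\text{ for all integers }j\text{ with }|j|>n\}.$$
The local supremum seminorms are lower semicontinuous for the topology of $Y$, so $\rho_n\le1$. Narrow spikes show that $\rho_n>0$.

Let $e_j$ be the unit tent function on $[j-\frac12,j+\frac12]$. It is an $L^1$-limit of members of $X_0$ supported in the same interval, so $e_j\to0$ in $\tau^0_1$. By Lemma 2(2), $\mathrm{Sep}(0,1)$ fails. Hence the continuous functions that vanish at almost all integers have translation degree $\mathsf C_{\mathbb N}\star\lim$.

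**The oracle is necessary.** Let $T_n$ be the diagonal operator on $\ell^2$ that divides the $s$-th coordinate by $s$ if machine $n$ halts at exactly step $s\ge1$, and fixes all other coordinates. The map $\prod_nT_n$ is a computable automorphism of $(\ell^2)^{\mathbb N}$, so its inverse is a continuous translation.

Consider the point whose $n$-th component is the $s$-th unit vector divided by $s$ if machine $n$ halts at step $s$, and is $0$ otherwise. This point is computable, but its preimage computes the halting problem. So this translation is not $\equiv_W$ to any member of the chain.

## 6. The oracle-free results

A computable Fréchet space here has a computable invariant metric $d$ and computable linear operations. A compact set is computably compact if its finite covers by basic balls can be enumerated.

We use the following standard facts, all of which hold uniformly [9]. Computably compact sets are co-c.e. closed. They are preserved by computable images and by intersection with co-c.e. closed sets. The element of a compact singleton can be computed.

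### Proof of Theorem C

(1) We can enumerate the $n$ with $y\notin K_n$. This gives the upper bound.

Let $D$ be the span of the given sequence. It is infinite-dimensional, so no nonempty relatively open subset of $D$ lies in a compact set.

Given a finitely supported $b\in2^{\mathbb N}$, start with $w_0=0$ and $\varepsilon_0=1$. If $b(j)=0$, keep both values. If $b(j)=1$, search for a rational linear combination $w_{j+1}\in D$ and a rational $\varepsilon_{j+1}>0$ with
$$d(w_{j+1},w_j)+\varepsilon_{j+1}<\min(\varepsilon_j,2^{-j}),\qquad d(w_{j+1},K_j)>\varepsilon_{j+1}.$$
These conditions are semidecidable and can be met.

The sequence $(w_j)$ is eventually constant, and its limit $w\in D$ is uniformly computable from $b$. Whenever $b(j)=1$, we have $w\notin K_j$. So any $n$ with $w\in K_n$ bounds the support of $b$.

(2) Let $(y_i,Ty_i)$ be the dense sequence. If $T$ is continuous, fix a rational $\delta>0$ such that $d(y,0)<\delta$ implies $\|Ty\|\le1$ on the domain of $T$. Given $y$ and $k$, search for $i$ with $d(2^k(y-y_i),0)<\delta$. Then $\|Ty-Ty_i\|\le2^{-k}$, so $T$ is computable.

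If $T$ is discontinuous, it is unbounded on every zero neighbourhood of its domain. By searching among the $y_i$, compute vectors $u_j$ with
$$d(u_j,0)<2^{-j},\qquad\|Tu_j\|>j+\sum_{i<j}\|Tu_i\|.$$
As in [10], send a finitely supported $b$ to $y=\sum_jb(j)u_j$. This map is computable, and $\|Ty\|$ bounds the support of $b$. Hence $\mathsf C_{\mathbb N}\le_WT$.

Finally, suppose the graph is $\bigcup_n\Gamma_n$ with $\Gamma_n$ uniformly computably compact. The projections of the $\Gamma_n$ to $Y$ are uniformly co-c.e. closed. So $\mathsf C_{\mathbb N}$ finds $n$ with $y$ in the projection of $\Gamma_n$. The fibre of $\Gamma_n$ over $y$ is the compact singleton $\{Ty\}$, from which we compute $Ty$. ∎

### Proof of Corollary D

Let $\mathcal H_n$ be the set of holomorphic functions bounded by $n$ on $\{\operatorname{dist}(\cdot,K)<2^{-n}\}$. Enumerate the rational open polydiscs whose closures lie in this open set. Code a member of $\mathcal H_n$ by its Taylor coefficients at all their centres.

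Cauchy's estimates put the codes in a computably compact product of closed discs. Every point of this product computably defines a holomorphic function on each polydisc. It codes a member of $\mathcal H_n$ exactly when these functions agree on overlaps and have modulus at most $n$. These conditions are co-c.e., so the sets of codes are uniformly computably compact.

(1) Restriction to $K$ is computable from a code. Thus the sets $K_n=\{g|_K:g\in\mathcal H_n\}$ are uniformly computably compact in $C(K)$. Since $K$ is infinite, the monomials span an infinite-dimensional subspace of their union. Apply Theorem C(1).

(2) By the identity theorem, $g|_K$ determines $g^{(t)}(a)$. This value is computable from a code, so the graph of $f\mapsto f^{(t)}(a)$ is the union of a uniformly computably compact sequence.

By Runge's theorem, the rational functions with Gaussian rational coefficients and no poles on $K$ give a computable dense sequence in this graph. The functional is therefore continuous exactly when there is a constant $c$ with
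$$|f^{(t)}(a)|\le c\,\|f\|_K$$
for all rational $f$ without poles on $K$. Hallstrom's theorem [5] states that such a constant exists exactly when the series in Corollary D converges. Apply Theorem C(2). ∎

For the closed unit disc, Corollary D gives the results of [10] on analytic functions. Their results on power series follow from Theorem C, applied to the sets $K_n=\{(a_k):|a_k|\le n2^{-k/(n+1)}\text{ for all }k\}$ and to the summation operator.
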